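# Ising symmetry from the termination of the coexistence line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui and Fan argued that a $Z_2$ symmetry emerges at a liquid-gas critical point if the scaling isotherms are polynomials and the map between the coexisting volumes is $\mathcal C^1$. They also suggested that asymmetric supercritical states never occur in the scaling regime. We prove the symmetry without either assumption. It holds for every fluid obeying Widom-Griffiths scaling whose coexistence line ends at the critical point and whose supercritical pressure is the only local solution of an analytic equation $F(P,v,T)=0$. The pressure itself may be singular, and $\delta$ need not be an integer. If the compressibility is finite on the supercritical isochore, the possible exponents are exactly the rational $\beta$ of even denominator and $\gamma$ of odd denominator. When the pressure is analytic, the symmetry of the coexisting phases about their diameter requires no scaling hypothesis. A sum rule establishes the existence of the crossovers $L^\pm$, and counter examples show that none of the three hypotheses can be omitted.

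## 1 Introduction

Above the critical temperature, a liquid can be turned into a gas without any transition, and only crossovers separate the two regimes. Guided by the Ising model, Li and Jin [1] defined two such lines, $L^\pm$. They are the maxima of the isothermal compressibility $\kappa_T$ along paths of constant $P(v,T)-P(v_c,T)$. The same lines were later found for AdS black holes [2]. In a magnet they are exchanged by spin reversal. A fluid has no such microscopic symmetry, so one has to explain why they should be mirror images.

Scaling theory takes this symmetry as an input [3, 4]. So do the implicit equation of state of [5] and the recent calculation of asymmetric corrections along $L^\pm$ [6]. The renormalization group treats odd perturbations of a symmetric fixed point [7]. Xu and Baggioli [8] showed that crossover lines depend on the paths used to define them, so the intrinsic question is whether the whole scaling equation of state is symmetric.

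Cui and Fan [9] proposed a thermodynamic derivation, which Fan [10] then applied to complex crossover lines. It has three limitations.

- It assumes that the self-reciprocal map $\varphi$ between the coexisting volumes [11] is $\mathcal C^1$. This already makes the coexistence curve symmetric to leading order.
- It takes the scaling isotherms to be polynomials, so $\delta$ must be an odd integer.
- Its step from a symmetric coexistence curve to symmetric isotherms fails for $\delta\ge5$, as we show in section 3.4.

From two asymmetric black hole examples, both without supercritical states, Cui and Fan also conjectured that supercritical states are always symmetric in the scaling regime.

Here we prove this conjecture for all equations of state that obey scaling and are given, explicitly or implicitly, by an analytic equation with a unique local solution. The symmetry of the coexistence curve becomes a consequence. We determine the exponents of this class, which are dense among all positive pairs $(\beta,\gamma)$. We also show that the conjecture is false if one assumes only scaling, mechanical stability and analyticity away from the critical point.

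The idea is that a polynomial scaling law remains valid for a negative scale factor. The factor $-1$ either reverses $T-T_c$ or acts as spin reversal, and the first option is excluded if the transition occurs on one side of $T_c$ only. The closest mathematical precedent is the theorem of Ghomi and Howard [12] that a tangent cone of a real analytic hypersurface is centrally symmetric whenever it is itself a hypersurface. Section 3.1 develops an anisotropic version of that sign-change argument which needs information only for $T>T_c$.

Section 2 treats fluids with an analytic pressure. Section 3 treats general exponents, the crossovers and the counter examples. Section 4 concludes, and the appendix relates $L^+$ to $L^-$ to all orders.

## 2 Emergent symmetry for analytic fluids

Throughout, $p=P/P_c$, $\omega=v/v_c-1$ and $t=T/T_c-1$, so $t<0$ below the critical point. We write
$$p_{ex}=p(\omega,t)-p(0,t),\qquad \kappa_T^{-1}=-(1+\omega)\,\partial_\omega p .$$
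The denominator of a rational number always refers to lowest terms.

### 2.1 Van der Waals fluid and AdS black holes

For the Van der Waals (VdW) fluid and the charged AdS black hole [13], the leading terms are respectively
$$p_{ex}\simeq-6t\omega-\tfrac32\omega^3,\qquad p_{ex}\simeq-\tfrac83t\omega-\tfrac43\omega^3. \tag{1}$$
Both relations are invariant under $(\omega,t,p_{ex})\to(\tau\omega,\tau^2t,\tau^3p_{ex})$. Scaling requires this only for $\tau>0$, but a polynomial identity also holds at $\tau=-1$. That value gives the Ising symmetry.

The quantum corrected black holes of [14, 15] have instead the invariance $(\omega,t,p_{ex})\to(\tau\omega,\tau t,\tau^3p_{ex})$. Now $\tau=-1$ reverses $t$, and the transition reappears above $T_c$, as noticed in [9]. We shall see that these are the only two possibilities.

### 2.2 Common tangents

The following fact will be used twice.

**Lemma 1.** Let $A_l<0<A_g$ and $B=\max(A_g,-A_l)$. Let $\Phi$ be $\mathcal C^1$ on the half-lines $x\le A_l$ and $x\ge A_g$, with $Y=\Phi'$ strictly increasing on each. Suppose that $\Phi(-x)=\Phi(x)$ for $x\ge B$ and that
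$$Y(A_l)=Y(A_g)=Y_*,\qquad \Phi(A_g)-\Phi(A_l)=(A_g-A_l)Y_* . \tag{2}$$
Then $A_l=-A_g$ and $Y_*=0$.

*Proof.* After reflecting $x$ if necessary, $B=-A_l$, so that $Y(B)=-Y_*$. Suppose $B>A_g$. On $[A_g,B]$ the function $Y$ increases from $Y_*$ to $-Y_*$. Hence $Y_*\neq0$ and $|Y|\le|Y_*|$ there, which gives
$$(A_g+B)|Y_*|=|\Phi(A_g)-\Phi(B)|\le(B-A_g)|Y_*| .$$
This is impossible. Therefore $B=A_g$ and $Y_*=-Y_*$. ∎

### 2.3 Universal analysis without a scaling hypothesis

Let $p(\omega,t)$ be real analytic on a neighbourhood of the box $|\omega|,|t|\le\epsilon$. Put $f=-\int_0^\omega p\,d\omega$ and $K=\partial_\omega^2f=-\partial_\omega p$. We assume only that a single coexistence line ends at the origin. Precisely:

- For small $t>0$, $K\ge0$.
- For small $t<0$, $f(\cdot,t)$ differs from its convex envelope on $[-\epsilon,\epsilon]$ on exactly one interval $(\omega_l,\omega_g)$, whose ends tend to $0$ with $t$.

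The ends then have a common pressure $p_*$ and obey Maxwell's area law. Also $K\ge0$ outside the interval.

The functions $\omega_{l,g}(t)$ are defined by first-order conditions on an analytic function on a compact box. Bounded functions of one variable defined in this way have convergent expansions in fractional powers of $|t|$ with a common denominator [16]. Let $|t|^\beta$ be the first power at which the two expansions differ. Let $n$ be the least common denominator of $\beta$ and of the lower exponents that occur, and put $m=n\beta$. For $t=-\tau^n$ with $\tau>0$,
$$\omega_{l,g}=c(\tau)+\tau^m\big(A_{l,g}+o(1)\big),\qquad A_l<A_g, \tag{3}$$
where $c$ is a polynomial of degree less than $m$ with $c(0)=0$.

Substitution into the Taylor series of $K$ gives
$$K\big(c(\tau)+\tau^mx,\,-\tau^n\big)=\tau^j\big(Q(x)+O(\tau)\big) \tag{4}$$
for an integer $j$ and a nonzero polynomial $Q$. This holds uniformly for bounded $x$ and *for both signs of* $\tau$. Equality of the two pressures gives $\int_{A_l}^{A_g}Q\,dx=0$, so $Q$ takes both signs. We can therefore fix $x$ so that (4) is negative for all small $\tau<0$.

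These unstable states cannot have $t>0$, so $n$ is even. They must moreover lie between $\omega_l$ and $\omega_g$. By (3) this means $c(\tau)-c(-\tau)=O(\tau^m)$, so $c$ is even. If $m$ were also even, $n/2$ would be a common denominator. Hence $m$ is odd.

The left side of (4) is now invariant under $(\tau,x)\to(-\tau,-x)$, which gives $Q(-x)=(-1)^jQ(x)$. Since $Q\ge0$ outside $[A_l,A_g]$, it cannot be odd, so it is even. The set where $Q<0$ is then nonempty, symmetric and contained in $(A_l,A_g)$. Thus $A_l<0<A_g$.

Finally, $Y(x)=\int_0^xQ$ is odd and has an even primitive. The limit of the coexistence conditions is (2), so Lemma 1 gives $A_l=-A_g$ and $Y(A_g)=0$. We have proved the following.

**Theorem 1.** Let a single coexistence line of an analytic equation of state end at a critical point, in the above sense, and let $\omega_d=(\omega_l+\omega_g)/2$ be the diameter. Then $\omega_g-\omega_l\sim2A_g|t|^\beta$, where $\beta$ is rational with even denominator. Moreover,
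$$p_*-p\big(\omega_d+x|t|^\beta,t\big)=|t|^{\Delta}\big(Y(x)+o(1)\big),\qquad t\to0^-,$$
for some $\Delta>0$ and a nonzero odd polynomial $Y$.

The critical point may be arbitrarily degenerate, and nothing has been assumed about $\varphi$.

## 3 Emergent Ising symmetry for general exponents

We now allow the pressure to be singular at the critical point, and we include the supercritical region.

### 3.1 Emergent Ising symmetry

Let $\beta>0$ and $\delta>1$ be real numbers, and put $\gamma=\beta(\delta-1)$. We make three hypotheses.

**(S) Scaling** [3, 4]. As $t\to0^-$, the coexisting phases obey $\omega_{l,g}/|t|^\beta\to A_{l,g}$ with $A_l<0<A_g$. For some polynomial $p_0(t)$ with $p_0(0)=1$, the field $h=p_0(t)-p$ has a limit
$$H(\omega,t)=\lim_{\lambda\to0^+}\lambda^{-\beta\delta}h(\lambda^\beta\omega,\lambda t) \tag{5}$$
on the one-phase region
$$\Omega=\mathbb R^2\setminus\{t\le0,\ A_l|t|^\beta\le\omega\le A_g|t|^\beta\}.$$
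The function $H$ is real analytic on this connected open set and continuous on its closure. No relation between $A_l$ and $A_g$ is assumed.

**(E) End point.** For $t\ge0$ the isotherms $H(\cdot,t)$ are strictly increasing. For $t<0$ each of the two branches is strictly increasing, and the coexisting pressures agree: $H(A_l,-1)=H(A_g,-1)$.

**(R) Regularity.** There is a smooth function $F(\omega,t,y)$ near the origin, with nonzero Taylor series, such that
$$\big(y-h(\omega,t)\big)F(\omega,t,y)\ge0 \tag{6}$$
for all small $\omega,y$ and all small $t>0$.

To locate the coexistence curve we shall also use equality of chemical potentials, in a form that does not refer to metastable states.

**(M) Maxwell's rule.** There is a function $\Phi$, analytic on $\Omega$ and continuous up to the coexistence curve, such that $\partial_\omega\Phi=H$ and $\Phi(\cdot,-1)$ obeys (2).

Hypothesis (R) covers the following cases.

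- Every smooth pressure satisfies it, with $F=y-h$.
- Suppose that $h$ is continuous and, for $t>0$, is the only small solution $y$ of an analytic equation $F=0$. Remove any repeated irreducible factors of $F$. In a small box with $t>0$, the regions above and below the graph of $h$ are connected, so $F$ has a fixed sign on each. If the signs agreed, $F$ and $\nabla F$ would vanish on the whole graph. But for $F$ without repeated factors, their common zeros have dimension at most one. Thus $F$ or $-F$ satisfies (6).
- It suffices that $H$ itself satisfy (R), since the argument below can be applied with $h=H$. This includes the setting of [9]. There $H$ is a polynomial in $\omega$ whose coefficients are multiples of powers of $|t|$. Regularity at $t=0$, understood as smoothness, makes each coefficient a monomial in $t$, so $F=y-H$ works.

Give $(\omega,t,y)$ the weights $w=(\beta,1,\beta\delta)$. Let $F_0$ be the sum of the Taylor monomials of $F$ of lowest weight $d$. It is a nonzero polynomial, and Taylor's theorem gives
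$$\lambda^{-d}F(\lambda^\beta\omega,\lambda t,\lambda^{\beta\delta}y)\to F_0(\omega,t,y).$$
The limit of (6) is therefore
$$\big(y-H(\omega,t)\big)F_0(\omega,t,y)\ge0\qquad(t>0;\ \omega,y\in\mathbb R). \tag{7}$$
So for $t>0$, unless $F_0(\omega,t,\cdot)$ vanishes identically, $H(\omega,t)$ is its only real root of odd multiplicity.

**Lemma 2.** Suppose $F_0(g_1\omega,g_2t,g_3y)=C\,F_0(\omega,t,y)$ with nonzero real constants $g_i$ and $C$. Then
$$H(g_1\omega,g_2t)=g_3H(\omega,t)\qquad\text{for }(\omega,t)\in\overline\Omega\text{ with }g_2t>0. \tag{8}$$

*Proof.* The functions $\partial_y^jF_0(\omega,t,H(\omega,t))$ are analytic on $\Omega$. They do not all vanish identically, because $F_0\ne0$. Let $\nu$ be the first $j$ for which the function is nonzero. On a dense open subset of $\Omega$, $H$ is a root of multiplicity exactly $\nu$. This subset meets $t>0$, so $\nu$ is odd.

At a point of this subset, $g_3H(\omega,t)$ is a root of multiplicity $\nu$ of $F_0(g_1\omega,g_2t,\cdot)$. If $g_2t>0$, it must equal $H(g_1\omega,g_2t)$. Continuity gives (8). ∎

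*The exponents are rational.* The differences between the exponent vectors of the monomials of $F_0$ are integer vectors orthogonal to $w$. Suppose they do not span a plane. Then they are also orthogonal to some nonzero vector $(0,w_2,w_3)$, and Lemma 2 gives
$$H(\omega,\lambda^{w_2}t)=\lambda^{w_3}H(\omega,t)\qquad(\lambda,t>0).$$
Since $H(1,0)>H(0,0)=0$, letting $t\to0$ shows that $w_3=0$. Hence $\partial_tH=0$ for $t>0$, and by analyticity on all of $\Omega$. But then
$$H(A_g,-1)=H(A_g,0)>H(A_l,0)=H(A_l,-1),$$
contrary to (E).

The differences therefore span a plane, and $w$ is proportional to a vector $(m,n,k)$ of positive integers with no common factor. All monomials of $F_0$ have the same integer weight with respect to $(m,n,k)$. Thus Lemma 2 applies to
$$g=\big((-1)^m,(-1)^n,(-1)^k\big). \tag{9}$$

*The map (9) is spin reversal.* Suppose $n$ is odd. Then (8) at $t=-1$ reads
$$H\big((-1)^mA_{l,g},1\big)=(-1)^kH(A_{l,g},-1).$$
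Two different points of a supercritical isotherm would have the same pressure, contrary to (E). So $n$ is even, and for $t>0$ we get $H((-1)^m\omega,t)=(-1)^kH(\omega,t)$.

Because $H$ is strictly increasing in $\omega$, the integers $m$ and $k$ have the same parity. They cannot both be even, so both are odd. Hence $H$ is odd in $\omega$ for $t>0$. By analytic continuation it is odd on the intersection of $\Omega$ with its mirror image, which is connected.

If (M) holds, $\Phi$ is even for $t>0$ and hence on the same intersection. Lemma 1 then applies at $t=-1$. This completes the proof of our main result.

**Theorem 2.** Under (S), (E) and (R),
$$H(-\omega,t)=-H(\omega,t) \tag{10}$$
wherever both sides are defined, and in particular for all $t\ge0$. The exponents have the form $\beta=m/n$, $\delta=k/m$ with $m,k$ odd and $n$ even. If (M) also holds, then $A_l=-A_g$ and $H$ vanishes on the coexistence curve.

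The last statement says that $\omega_l/\omega_g\to-1$. Thus $\varphi$ has slope $-1$ at the critical point, which was the starting point of [9, 10].

### 3.2 The allowed exponents

Suppose in addition that $b=\partial_\omega H(0,1)>0$. This is the usual situation, in which the scaling compressibility on the critical isochore is $t^{-\gamma}/b$.

Let $F_1$ be the part of $F_0$ of lowest total degree in $(\omega,y)$. In (7), set $t=1$, replace $(\omega,y)$ by $(\epsilon,\epsilon y)$ and let $\epsilon\to0^+$. This gives
$$(y-b)F_1(1,1,y)\ge0 .$$
The monomials $\omega^it^jy^l$ of $F_1$ share the values of $i+l$ and $j+\gamma l$. So different monomials have different $l$, and $F_1(1,1,y)$ is a nonzero polynomial. Also, any two values of $l$ differ by a multiple of the denominator of $\gamma$.

If that denominator were even, the polynomial would be even or odd. It would then change sign at $-b$ as well as at $b$, which the inequality forbids. Thus $\gamma$ has odd denominator.

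There is no further restriction. Take positive rationals $\beta=m/n$ with $m$ odd and $n$ even, and $\gamma=a/q$ with $q$ odd. Put $\xi=\omega^n$, $\zeta=t^m$, $c=1+1/n$ and
$$h=H=\omega\,(\xi+\zeta)(c\xi+\zeta)^{s},\qquad s=\frac{\gamma}{m}-1>-1 . \tag{11}$$
Take $A_g=-A_l=1$, so that $\Omega=\{\xi+\zeta>0\}$. Since $c\xi+\zeta>0$ on $\overline\Omega\setminus\{0\}$, the function $H$ is analytic there. It is homogeneous of weight $\beta+\gamma$ and vanishes on the coexistence curve. Using $s>-1$ and $n(c-1)=1$, we find
$$
\begin{aligned}
(c\xi+\zeta)^{1-s}\,\partial_\omega H&=(\xi+\zeta)(c\xi+\zeta)+n\xi\big[c\xi+\zeta+sc(\xi+\zeta)\big]\\
&\ge c\xi^2+c\xi\zeta+\zeta^2>0 ,
\end{aligned}
$$
where the last step uses $0<c<4$. So (S) and (E) hold, and $b>0$.

Condition (M) holds with the even primitive $\Phi=\int_{(1+t^2)^{\beta/2}}^{|\omega|}H(x,t)\,dx$. Since $mq$ is odd, (R) holds with the polynomial
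$$F=\big[(c\xi+\zeta)y\big]^{mq}-\big[\omega(\xi+\zeta)\big]^{mq}(c\xi+\zeta)^a .$$
We conclude as follows.

**Theorem 3.** A positive pair $(\beta,\gamma)$ is realized by an equation of state obeying (S), (E), (R), (M) and $\partial_\omega H(0,1)>0$ if and only if $\beta$ is rational with even denominator and $\gamma$ is rational with odd denominator.

These pairs are dense. For example, $\beta=15/46$ and $\gamma=26/21$ lie within $10^{-3}$ of the three-dimensional Ising values [17], and give $\delta=1511/315\approx4.80$.

### 3.3 Thermodynamic crossovers

In [9] the lines $L^\pm$ are obtained from a stationarity equation. Its solvability is checked only in special cases, and a stationary point need not be a maximum. For the Ising class, the maximum has been located from approximate equations of state [17]. We now prove that it exists.

Assume (S), (E) and the symmetry (10); hypothesis (R) is not used again. To control $\kappa_T$, assume that $\partial_\omega h$ is continuous and positive for $t>0$. Assume also that (5) may be differentiated once in $\omega$, locally uniformly in the half-plane $t>0$. Define
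$$Y(x)=H(x,1),\qquad G(x)=Y'\,Y^{1/\delta-1}=\delta\,\frac{d}{dx}Y^{1/\delta}\qquad(x>0). \tag{12}$$
Homogeneity gives $Y(x)=x^\delta H(1,x^{-1/\beta})$, and $H(1,\cdot)$ is analytic at $0$. So $Y$ increases from $0$ to $\infty$, and $G$ tends to $G_\infty=\delta H(1,0)^{1/\delta}$ as $x\to\infty$.

Consider the paths $p_{ex}=\pm\eta$ with $\eta\to0^+$, and put $t=\eta^{1/\beta\delta}s$. After rescaling, $-p_{ex}=\int_0^\omega\partial_\omega h\,d\omega$ converges locally uniformly to $H$, which is strictly increasing in $\omega$. Define $X(s)$ by $Y(X)=s^{-\beta\delta}$. Then along the two paths
$$\frac{\omega}{t^\beta}\to\mp X(s),\qquad \eta^{1/\delta-1}\kappa_T^{-1}\to G\big(X(s)\big), \tag{13}$$
locally uniformly for $s>0$. The two paths thus have the same limiting compressibility profile, and its peaks are the minima of $G$.

Now suppose that one of the following holds:

- (a) $\beta<1$ and $Y'(0)>0$;
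- (b) $H$ is a polynomial.

By (12),
$$\int_0^x(G-G_\infty)\,dx'=\delta x\Big[H(1,x^{-1/\beta})^{1/\delta}-H(1,0)^{1/\delta}\Big].$$
In case (a) the right side is $O(x^{1-1/\beta})$. In case (b) it is $O(1/x)$, because $Y$ is an odd polynomial of degree $\delta$. In both cases we obtain the sum rule
$$\int_0^\infty\big(G(x)-G_\infty\big)\,dx=0 . \tag{14}$$

At $x=0$, the function $Y$ vanishes to an order $i<\delta$. In case (a) we have $i=1$. In case (b), $i=\delta$ would make $H$ independent of $t$, contrary to (E). Hence $G\to\infty$ as $x\to0$.

The sum rule now forces $G$ to fall below $G_\infty$ somewhere, so $G$ attains its infimum at a finite positive $x$. Since $G$ is analytic and nonconstant, every local minimum is strict. Strict local minima persist under the uniform approximation (13). This proves the following.

**Theorem 4.** Under the assumptions of this subsection, including (a) or (b), $G$ has at least one local minimum on $(0,\infty)$. For each local minimum $c_2$ and all small $\eta$, $\kappa_T$ has local maxima on both paths $p_{ex}=\pm\eta$, at
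$$\omega^\pm=\mp c_2\,t^\beta\big(1+o(1)\big),\qquad p_{ex}^\pm=\pm c_1\,t^{\beta\delta}\big(1+o(1)\big),\qquad c_1=Y(c_2). \tag{15}$$

We add two remarks.

- The condition $G'=0$ reads $\delta YY''=(\delta-1)Y'^2$. For the VdW fluid (1) it gives $c_2=2/\sqrt3$ and $c_1=16/\sqrt3$, in agreement with [9].
- Equation (10) concerns the whole scaling function. Any of the prescriptions of [8] that respects the reflection therefore also gives a symmetric set of lines in the scaling limit.

### 3.4 Counter examples

We now drop the three hypotheses one at a time.

**Without (E).** Take $p=1-\partial_\omega\Phi$ with
$$\Phi=(\omega^2-t^2)^2(\omega^2+\omega t+t^2).$$
This function is nonnegative and vanishes only at $\omega=\pm t$, which are therefore the coexisting phases. The equation of state is a polynomial with $\beta=1$ and $\delta=5$. Its critical isotherm is stable, and $\varphi$ is exactly the reflection $\omega\to-\omega$. Nevertheless, $p_{ex}$ contains the even terms $-5t\omega^4+6t^3\omega^2$.

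So a smooth $\varphi$ does not remove the even powers, contrary to the inference in section 3.1 of [9]. For a symmetric coexistence curve, the area law imposes just one linear relation on the even coefficients, which suffices only for $\delta=3$. In this example the transition continues to $t>0$, consistently with Theorem 2.

**Without (R).** Start from any symmetric $H$, with any exponents, that obeys (S), (E) and (M). Suppose it is smooth with $\partial_\omega H>0$ on $\overline\Omega\setminus\{0\}$, and let $c_2$ be a local minimum of its function $G$. The family (11) with $\beta<1$ supplies examples. Define
$$r=(\partial_\omega H)^{1/\gamma},\qquad \sigma=t/r,\qquad \Psi=\omega H^2r^{-\beta\delta}\big[\sigma-\sigma(c_2,1)\big]^3 ,$$
and set
$$H_\epsilon=H+\epsilon\,\partial_\omega\Psi,\qquad\Phi_\epsilon=\Phi+\epsilon\Psi. \tag{16}$$

The function $\Psi$ is odd in $\omega$, analytic on $\Omega$ and homogeneous of weight $\beta(\delta+1)$. Both $\Psi$ and $\partial_\omega\Psi$ vanish on the coexistence curve and on the critical isochore, since $H$ does. The ratio $\partial_\omega^2\Psi/\partial_\omega H$ is continuous and of weight zero, hence bounded. So for small $\epsilon$, the pressure $p=1-H_\epsilon$ obeys (S), (E) and (M), with the same exponents and the same symmetric coexistence curve.

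Put $U(x)=\partial_\omega\Psi(x,1)$, which is even. The scaling isotherm is $Y_+=Y+\epsilon U$ on the gas side and, after reflection, $Y_-=Y-\epsilon U$ on the liquid side. The strict minimum of $G$ persists near $c_2$ on both sides. It lies at zeros of the respective functions
$$D_\pm=(\delta-1)Y_\pm'^2-\delta Y_\pm Y_\pm''.$$
Their difference is
$$D_+-D_-=2\epsilon\big[2(\delta-1)Y'U'-\delta Y''U-\delta YU''\big]. \tag{17}$$

At $c_2$ we have $\delta YY''=(\delta-1)Y'^2>0$, so $\sigma=(Y')^{-1/\gamma}$ has nonzero derivative there. Hence $\Psi$ has a zero of order exactly three, which means $U=U'=0$ and $U''\ne0$. The bracket in (17) is therefore nonzero near $c_2$, and $D_+$ and $D_-$ have no common zero there. The two crossovers have different amplitudes for every small $\epsilon\ne0$.

These are mechanically stable supercritical states with asymmetric $L^\pm$, so the conjecture of [9] does not hold in full generality. For $H=\omega(\omega^2+t)$ the example is even algebraic, with the VdW exponents. It solves $(y-H)^2=\epsilon^2(\partial_\omega\Psi)^2$, whose right side is a rational function. The map (9) exchanges the physical root with the second real root $H_{-\epsilon}$. This is why the solution must be unique in (R).

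**Without (S).** Take $p=1+u^3+t^3u$ with $u=t-\omega$. The fluid is stable for $t>0$. For $t<0$ the phases coexist at $\omega=t\pm|t|^{3/2}$. They are symmetric about the diameter, as in Theorem 1, but the diameter moves faster than the width grows.

For $t>0$, a path $p_{ex}=\eta>0$ is given by $u^3+t^3u=\eta+t^3+t^4$, so $u>t$. Put $K=3u^2+t^3$ and $z=1+\omega$. Near the critical point $K\le4u^2$, and with primes denoting $d/dt$ along the path,
$$Ku'=3t^2(1-u)+4t^3>0,\qquad (\kappa_T^{-1})'=K+3zt^2+(6zu-K)u'>0 .$$
Thus $\kappa_T$ has no maximum there, and $L^+$ is absent.

## 4 Conclusions

For an equation of state that obeys scaling and is the unique local solution of an analytic equation, the Ising symmetry follows from the fact that the coexistence line ends. This proves the conjecture of Cui and Fan in a class that contains their polynomial models and realizes a dense set of exponents. Their condition on the slope of the self-reciprocal map is a consequence of the same mechanism, but it is not sufficient for the symmetry. The crossovers $L^\pm$ then exist because of the sum rule (14).

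Hypothesis (R) holds for mean-field fluids and black holes with an analytic equation of state. We do not claim it for fluids governed by critical fluctuations. Indeed, Theorem 3 shows that it fails for the two-dimensional Ising class, where $\gamma=7/4$. Theorem 4 still applies to such classes once scaling and symmetry are granted. The deformation (16) shows that their symmetry cannot be deduced from scaling, mechanical stability and the self-reciprocal property alone.

## Appendix A. Thermodynamic crossovers to all orders

For an analytic pressure, the relation between $L^+$ and $L^-$ extends beyond leading order. Assume the hypotheses of Theorem 4, with $p$ analytic and $G''(c_2)>0$. Then $H$ is the lowest-weight part of the Taylor series of $h$. By Theorem 2, $\beta=m/n$ with $m$ odd and $n$ even.

Put $q=-p_{ex}$ and $W=\kappa_T^{-1}=(1+\omega)\partial_\omega q$. The stationary points of $\kappa_T$ at fixed $p_{ex}$ are the zeros of the analytic function
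$$D=\partial_\omega q\,\partial_tW-\partial_tq\,\partial_\omega W .$$
Counting weights gives $D(\tau^mx,\tau^n)=\tau^{2m(\delta-1)-n}\tilde D(x,\tau)$ with $\tilde D$ analytic. Using $\partial_tH(x,1)=\beta(\delta Y-xY')$, one finds
$$\tilde D(x,0)=\beta\big[(\delta-1)Y'^2-\delta YY''\big]=-\beta\delta\,Y^{2-1/\delta}G' .$$
This has a simple zero at $c_2$. The implicit function theorem gives a unique analytic solution $x(\tau)$ with $x(0)=c_2$, valid for both signs of $\tau$. The lines (15) are therefore the two halves of one analytic arc,
$$\omega=\tau^mx(\tau),\qquad t=\tau^n ,$$
with $\tau<0$ on $L^+$ and $\tau>0$ on $L^-$.

Let $O(\omega,t)$ be any analytic observable, and let $O^\pm$ be its values on $L^\pm$ at the same temperature. It follows that $O^++O^-$ is a convergent power series in $t^{2/n}$, while $O^+-O^-$ is $t^{1/n}$ times such a series. The closed-form curves obtained in [9] for the VdW fluid and several AdS black holes are instances with $n=2$.
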